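# COLLISION OF MAGNETIZATION WAVES FROM DIFFERENT REAL TORI IN THE LANDAU–LIFSHITZ MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solutions of the easy-plane Landau–Lifshitz equation joining two finite-gap waves are studied. The waves may lie on different real tori and have different spectra, and solitons are allowed. The large-time asymptotics is proved, with phases and error bounds, off finitely many rays. Waves from different tori of one curve do not merge into a single finite-gap wave.

**1.** After a rescaling of $x$ and $t$, the magnetization of a one-dimensional easy-plane ferromagnet obeys
$$
\mathbf S_t=\mathbf S\times\mathbf S_{xx}+\mathbf S\times J\mathbf S,\qquad |\mathbf S|=1,\qquad J=\operatorname{diag}(0,0,-4).\tag{1}
$$
We use its Lax pair $\Psi_x=U\Psi$, $\Psi_t=V\Psi$ [1, 2] with the Pauli matrices cyclically permuted:
$$
\begin{aligned}
U&=\kappa(S^1\sigma_3+S^2\sigma_1)-i\lambda S^3\sigma_2,\\
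V&=-2\lambda\kappa(S^1\sigma_3+S^2\sigma_1)-2i\kappa^2S^3\sigma_2+\kappa(n^1\sigma_3+n^2\sigma_1)-i\lambda n^3\sigma_2 .
\end{aligned}\tag{2}
$$
Here $\mathbf n=\mathbf S\times\mathbf S_x$, and $\kappa=\sqrt{1-\lambda^2}\sim-i\lambda$ in the upper half-plane $\mathbb C_+$. We write $\hat S=S^1\sigma_3+S^2\sigma_1+S^3\sigma_2$.

A spectral curve of genus $g$ with real branch points, the extreme ones being $\pm1$, carries $2^g$ real tori of finite-gap waves. Bikbaev and Sharipov [3] announced the asymptotics of a solution joining two such waves. They assumed a common curve, one distinguished torus for both waves, and no solitons.

Rigorous asymptotics has since been obtained for the fully anisotropic equation on a constant background [4]. It is also known for a single finite-gap background of the Toda, KdV and NLS equations [5–7], and for steps between constant backgrounds, as in [8]. For KdV with two different finite-gap backgrounds, Bikbaev [9] found the Whitham deformation with one moving branch point, on which our Lemma 3 is modelled. The recent papers [10] develop scattering theory for such steps. Contact dispersive shocks between uniform states are known from modulation theory [11], in particular for (1) [12].

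In this paper all three restrictions of [3] are removed. The main new effect is a contact zone on a finite-gap background of any genus. There the term that would be $O(t^{-1/2})$ in [3] does not decay, and we compute it together with its logarithmic phase.

Let $\mathbf S_1,\mathbf S_2$ be any two of the waves described in Section 2. We consider a smooth solution of (1), $t\ge0$, with
$$
\mathbf S(x,0)=\mathbf S_1(x,0)\quad(x\ge x_0),\qquad \mathbf S(x,0)=\mathbf S_2(x,0)\quad(x\le-x_0).\tag{3}
$$
We assume that $\partial_x^j(\mathbf S-\mathbf S_k)=O(x^{-2})$ for $j\le2$ at the respective infinity, locally uniformly in $t$. As in [3, 7], the solution is taken as given, and (3) is the localization used in [7]. No smallness or genericity is assumed.

The proof uses nonlinear steepest descent [13] with parabolic cylinder [14] and Airy [15] parametrices. The index of the former depends on $\lambda$, as in [16]. Moving a non-decaying triangular term into the outer problem is a device known from the singular Painlevé II asymptotics [17].

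**2.** Functions of $\lambda$ are considered in $\mathbb C_+$, and their values on $\mathbb R$ are limits from above. The half-lines $\lambda\le-1$ and $\lambda\ge1$ are called the *rays*. A function is called *real* if it is real on $(-1,1)$. By reflection, a real function extends to the unit disc of the variable $w=\lambda/(1+\kappa)$, whose boundary corresponds to the rays.

Let $T(x,t,\lambda)$ solve the Lax pair with $T(0,0,\lambda)=I$. It is real, and it is unitary on the rays. By (2),
$$
T(\pm1)\in SO(2),\qquad T(1)T(-1)=I.\tag{4}
$$

Fix $-1<\lambda_1<\dots<\lambda_{2g}<1$, $g\ge0$. The spectrum $E$ is the union of the rays and the *bands* $[\lambda_{2j-1},\lambda_{2j}]$. It has $g+1$ gaps. The function
$$
Y=\sqrt{(1-\lambda^2)(\lambda-\lambda_1)\cdots(\lambda-\lambda_{2g})}
$$
takes real values on the gaps and imaginary values on $E$. Assign a sign $\varepsilon=\pm1$ to each band and a real phase $\varphi$ to each gap.

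The *model problem* asks for a matrix $M$, holomorphic in $\mathbb C_+$, with $\det M=1$. It must be continuous up to $\mathbb R\cup\{\infty\}$, apart from singularities $O(|\lambda-\lambda_j|^{-1/4})$, and satisfy
$$
M^*M=I\ \text{ on the rays},\qquad M=i\varepsilon\overline M\sigma_1\ \text{ on the bands},\qquad M=\overline Me^{i\varphi\sigma_3}\ \text{ on the gaps}.\tag{5}
$$
We allow two further kinds of singularity.

A *node* is an interior point $\mu$ of a band at which $\varepsilon$ changes sign. It carries a real phase $\chi$, and we require
$$
M=O(|\lambda-\mu|^{-1/2}),\qquad M\binom{1}{e^{i\chi}}=O(|\lambda-\mu|^{1/2}).\tag{6}
$$
A *pole* is a point of $\mathbb C_+$ or of a gap, equipped with a meromorphic germ $\rho$. In a gap, $\rho e^{-i\varphi}$ must take real values. At each of finitely many poles we require that $M\Lambda^{-1}$ be holomorphic, where $\Lambda=\begin{pmatrix}1&0\\ \rho&1\end{pmatrix}$.

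**Lemma 1.** *The model problem with at most one node has a solution, unique up to a constant left factor from $SO(2)$. Away from its singular points, $M$ is bounded uniformly in $\varphi$, $\chi$ and the germs $\rho$ of bounded pole order, and locally uniformly in $E$ and $\mu$.*

*Proof.* The quotient $M'M^{-1}$ of two solutions is real, has only removable singularities, and is unitary on $|w|=1$. By reflection and Liouville's theorem it is a constant in $SO(2)$.

For existence, take $0\le\varphi<2\pi$, put $Y_*=Y/(1+\kappa)^{g+1}$, and set
$$
N=\exp\Big(\frac{\sigma_1}{4}\int_{\rm bands}\frac{\varepsilon\,ds}{s-\lambda}\Big)e^{h\sigma_3},\qquad
h=Y_*(\lambda)\Big(c+\frac1{2\pi}\int_{\rm gaps}\frac{\varphi\,ds}{Y_*(s)(s-\lambda)}\Big),
$$
with $c$ real. Then $N$ satisfies the last two conditions in (5). At a node it satisfies (6) with $e^{i\chi}=\varepsilon(\mu-0)e^{2h(\mu)}$, so a bounded choice of $c$ gives any $\chi$.

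Let $\ell$ be the second column of $N$ and $\ell^\perp=(\ell_2,-\ell_1)$. Then $N\Lambda^{-1}N^{-1}=I-\rho\ell\ell^\perp$. At a pole in a gap, replace $\ell,\rho$ by $e^{i\varphi/2}\ell,\ e^{-i\varphi}\rho$, which are real there. Choose a real polynomial vector $\ell_0(w)$ and a real rational function $\rho_0(w)$ agreeing with $\ell,\rho$ to high order at the poles. We let $\rho_0$ be singular in the closed disc only at these points and their conjugates. The matrix $B=I+\rho_0\ell_0\ell_0^\perp$ is real and unimodular, and $BN$ satisfies the pole conditions.

A Hölder continuous positive definite matrix on the circle can be written as $A^*A$, with $A^{\pm1}$ holomorphic in the disc and Hölder continuous in its closure. The factor with $A(0)>0$ is unique [18]. Apply this to $(BNN^*B^*)^{-1}$, extended to the lower semicircle by complex conjugation. The extension is continuous at $w=\pm1$ by the gap condition. Uniqueness makes $A$ real, and $\det A=1$. Thus $M=ABN$ is a solution.

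Finally, $\|MN^{-1}\|=\|N^{-1}\|$ on the circle. Multiplying $MN^{-1}$ by a Blaschke product that cancels its poles, we obtain the bound from the maximum principle. ∎

The band condition and $\det M=1$ give
$$
2\operatorname{Im}(M_{12}\overline{M_{22}})=\varepsilon\quad\text{on the bands}.\tag{7}
$$
On the gaps this imaginary part vanishes.

Let $\theta=xp+tq$ be the abelian integral determined by
$$
\operatorname{Re}\theta=0\ \text{ on }E,\qquad \theta=-ix\lambda+2it\lambda^2+O(1/\lambda).
$$
Thus $\theta'=Q/Y$ with a real polynomial $Q$, of degree $g+2$ when $t>0$. The function $\operatorname{Im}\theta$ is constant on each gap, and $\operatorname{Re}p>0$ off $E$.

Solve the model problem without node or poles, with phases $\varphi-2\operatorname{Im}\theta$. The matrix $e=Me^{\theta\sigma_3}$ then satisfies (5) with the constant phases $\varphi$. Choose the left factor so that $e(x,t)e(0,0)^{-1}$ obeys (4). The *finite-gap wave* with these data is
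$$
\hat S=M(\infty)\sigma_3M(\infty)^{-1}.
$$

It solves (1) by the usual dressing argument. The matrices $e_xe^{-1}$ and $e_te^{-1}$ are traceless, real, and anti-Hermitian on the rays. Hence they are polynomials in $\lambda,\kappa$. They equal $-i\lambda\hat S+O(1)$ and $2i\lambda^2M\sigma_3M^{-1}+O(1)$ at infinity, and each takes opposite values at $\pm1$. This forces the form (2) with some $\mathbf n\perp\mathbf S$, and compatibility gives $\mathbf n=\mathbf S\times\mathbf S_x$. Since $M$ depends smoothly and periodically on the phases, its $x$- and $t$-derivatives are bounded near $\lambda=\infty$.

*Remark.* The matrix $e$ is the Baker–Akhiezer function of [2, 3] in planar form. The signs label the $2^g$ real tori, and the differences of the phases are linear coordinates on each torus. The $SO(2)$ factor rotates $\mathbf S$ about the third axis.

**3.** Let $E_k,\varepsilon_k,\varphi_k,e_k$ belong to $\mathbf S_k$. The Jost matrices $\Psi_1,\Psi_2$ solve the Lax pair for $\mathbf S$, and at $t=0$ they equal $e_1$ for $x\ge x_0$ and $e_2$ for $x\le-x_0$, respectively. They are holomorphic in $\mathbb C_+$ and satisfy (5) with their own data. Define the scattering data by
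$$
\Psi_2=\Psi_1\begin{pmatrix}a&\tilde b\\ b&\tilde a\end{pmatrix},\qquad a\tilde a-b\tilde b=1.
$$
On the rays, $\tilde a=\bar a$ and $\tilde b=-\bar b$. On common parts of bands, (5) gives
$$
\tilde a=\varepsilon_1\varepsilon_2\bar a,\qquad \tilde b=\varepsilon_1\varepsilon_2\bar b,\qquad |a|^2-|b|^2=\varepsilon_1\varepsilon_2.\tag{8}
$$
So the reflection coefficient $b/a$ exceeds one in modulus where the signs differ.

Superscripts will denote columns. Put $\psi_-=\Psi_2^{(1)}$ and $\psi_+=\Psi_1^{(2)}$, so that $a=\det(\psi_-,\psi_+)$.

**Lemma 2.** *Fix $x,t$ and let $\lambda\to\infty$ in $\overline{\mathbb C}_+$. Up to $O(1/\lambda)$, the vectors $\psi_-e^{-\theta}$ and $\psi_+e^{\theta}$ equal constant unit eigenvectors of $\hat S(x,t)$ with eigenvalues $1$ and $-1$. Moreover, $b,\tilde b=O(e^{C\operatorname{Im}\lambda})$.*

*Proof.* Let $M,\theta,p,U_1$ belong to $\mathbf S_1$. Choose $R(x)\in SU(2)$ with $\hat S=R\hat S_1R^{-1}$, such that $R-I$ and its first two derivatives are $O(x^{-2})$ at $+\infty$. The vector $y=e^\theta M^{-1}R^{-1}\psi_+$ satisfies
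$$
y_x=\big(p(\sigma_3+I)+A\big)y,\qquad A=M^{-1}(R^{-1}UR-U_1-R^{-1}R_x)M.
$$
For $\lambda\in\mathbb C_+$ we have $y\to(0,1)^T$ as $x\to+\infty$. This is clear at $t=0$, and it persists by Gronwall's inequality for the $t$-equation.

In $L^1(x,\infty)$ we have $A=A^\infty+O(1/\lambda)$, where $A^\infty$ is anti-Hermitian and has an integrable derivative. Since $\operatorname{Re}p\ge0$, the Volterra equation bounds $y$ uniformly. In
$$
y_1(x)=-\int_x^\infty e^{2p(x-x')}(A_{11}y_1+A_{12}y_2)\,dx'
$$
integrate the term with $A_{12}^\infty y_2$ by parts. Gronwall's inequality gives $y_1=O(1/\lambda)$, and then $y_2=\exp(-\int_x^\infty A_{22}^\infty)+O(1/\lambda)$. The vector $\psi_-$ is treated in the same way.

The last claim follows from (3), because $U+U^*=O(1+\operatorname{Im}\lambda)$. ∎

Consequently $a$ tends to a unimodular constant. Replacing $e_2$ by $e_2e^{ic\sigma_3}$ adds $2c$ to $\varphi_2$ and leaves $\mathbf S_2$ unchanged. We may therefore assume that $a=1+O(1/\lambda)$.

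By reflection, $a$ is meromorphic in a local parameter at every real point; at a band end this parameter is a fourth root. Hence $a$ has finitely many zeros in $\overline{\mathbb C}_+$.

**4.** Put $\xi=x/t$. For real $m$, let $E(m)$ be the closure of
$$
\big(E_1\cap(-\infty,m)\big)\cup\big(E_2\cap(m,\infty)\big).
$$

**Lemma 3.** *There is an increasing homeomorphism $\mu(\xi)$ of $\mathbb R$ with the following property. For the spectrum $E(\mu)$, the set $\operatorname{Re}\theta=0$ in $\mathbb C_+$ is a single arc $\gamma$ from $\mu$ to $\infty$, with $\operatorname{Re}\theta>0$ on its left and $\operatorname{Re}\theta<0$ on its right. If $\mu\in E(\mu)$, then $\mu$ is a simple zero of $Q$.*

*Proof.* First fix $E$, take $t=1$, and extend $u=\operatorname{Re}\theta$ evenly to $\mathbb C$. Call a real point *special* if it is a zero of $u$ in a gap or a zero of $Q$ on $E$.

A gap containing $k$ zeros of $u$ contains at least $k+1$ zeros of $Q$. Thus all zeros of $Q$ are real, and there is at most one special point, counted with multiplicity. The set $u=0$ in $\mathbb C_+$ therefore consists of disjoint smooth non-closed arcs. They can end only at a special point or at infinity. Exactly one ends at a simple special point, and exactly one at infinity, because
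$$
u=\operatorname{Im}\lambda\,\big(\xi-4\operatorname{Re}\lambda+O(|\lambda|^{-2})\big).\tag{9}
$$
So there is exactly one special point and one arc. In particular:

$(*)$ Near real points to the left of the special point, $u$ is nonnegative and subharmonic. Near those to its right, it is nonpositive and superharmonic.

A given $m$ is special for exactly one $\xi$. Indeed, the condition is linear in $\xi$, while $\operatorname{Re}p>0$ in the gaps and all $g+1$ zeros of $Yp'$ lie in the gaps. Denote this value of $\xi$, for $E=E(m)$, by $v(m)$.

Suppose that $m<m'$ and $v(m)\ge v(m')$, and let $u,u'$ be the corresponding functions. Then $u-u'$ vanishes on $(E_1\cap(-\infty,m])\cup(E_2\cap[m',\infty))$. By $(*)$ it is superharmonic elsewhere, and its lower limit at infinity is nonnegative. Hence $u-u'\ge0$. But $u-u'\le0$ on $(m,m')$, so $u\equiv u'$ by the minimum principle. This contradicts $m\ne m'$, and $v$ is strictly increasing.

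Now let $m_j\to m$ monotonically and $v(m_j)\to\xi$. The functions $u_j-\operatorname{Re}(v(m_j)\kappa-2\lambda\kappa)$ are uniformly bounded by the maximum principle. The set $E(m_j)$ differs from $E(m)$ only in an interval shrinking to $m$. Hence $u_j$ converges, away from $m$, to the function $u$ for $E(m)$ and $\xi$. Property $(*)$ holds in the limit with respect to $m$. If $m$ were not special, $u$ would be harmonic near an interval and zero on it. Being even, it would vanish identically. So $\xi=v(m)$, and $v$ is continuous.

Since $v(m)\sim4m$ at infinity, we may take $\mu=v^{-1}$. ∎

Call $\xi$ *exceptional* if $\mu(\xi)$ is a boundary point of $E_1$ or $E_2$, or a zero of $a$ in $E_1\cap E_2$. There are finitely many such values. For the others, one of four cases occurs:

- **(a)** $\mu$ lies in neither spectrum;
- **(b)** $\mu\in E_1\cap E_2$, and either $|\mu|>1$ or $\varepsilon_1(\mu)=\varepsilon_2(\mu)$;
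- **(c)** $\mu\in E_1\cap E_2$, $|\mu|<1$, and $\varepsilon_1(\mu)=-\varepsilon_2(\mu)$;
- **(d)** $\mu$ lies in exactly one spectrum.

In case (d), exactly one of $\psi_\pm(\mu)$ is proportional to a real vector, so $a(\mu)\ne0$.

Fix a non-exceptional $\xi_0$ and let $\xi$ be close to it. From now on $g,Y,\theta$ refer to $E=E(\mu(\xi))$. Choose arcs $\gamma_1$ and $\gamma_2$, to the left and right of $\gamma$ and depending continuously on $\xi$, as follows.

In case (a) they start in the gap, on the two sides of $\mu$. Otherwise they start at $\mu$ and bisect the angles between $\gamma$ and $\mathbb R$. Far out, they are half-lines with directions $3\pi/4$ and $\pi/4$. They divide $\mathbb C_+$ into domains $\Omega_1,\Omega_0,\Omega_2$, listed from left to right. We keep them so close to $\gamma$ that the only zeros of $a$ in $\overline\Omega_0$ are those on the closed arc $\gamma(\xi_0)$.

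Take the branch of $\ln a$ on $\gamma_2$ that vanishes at infinity, and put
$$
\mathcal C(\lambda)=\frac1{2\pi i}\int_{\gamma_2}\frac{\ln a(s)\,ds}{Y(s)(s-\lambda)},\qquad
F=Y(\lambda)\Big[\mathcal C(\lambda)+\overline{\mathcal C(\bar\lambda)}+\frac1\pi\int_{\rm gaps}\frac{f(s)\,ds}{Y(s)(s-\lambda)}\Big].
$$
The function $f$ is a real constant on each gap, except that in case (a) it drops by $\operatorname{Im}\ln a$ at the foot of $\gamma_2$. The constants are determined by
$$
\int_{\rm gaps}\frac{s^jf(s)\,ds}{Y(s)}=-\operatorname{Im}\int_{\gamma_2}\frac{s^j\ln a(s)\,ds}{Y(s)},\qquad j=0,\dots,g.\tag{10}
$$
This system is nondegenerate, since a nonzero polynomial of degree at most $g$ cannot have a zero in every gap.

By the Plemelj formulas, $\operatorname{Re}F=0$ on $E$ and $\operatorname{Im}F=f$ on the gaps. Across $\gamma_2$, from left to right, $F$ drops by $\ln a$. By (10), $F\to0$ at infinity. It is bounded, apart from at most logarithmic growth at $\mu$ in cases (b) and (c).

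Let $M$ solve the model problem on $E(\mu)$ with the following data.

1. The signs are $\varepsilon_1$ to the left of $\mu$ and $\varepsilon_2$ to its right.

2. The phases are $\varphi=\varphi_k+2f-2\operatorname{Im}\theta$, with $k=1$ to the left of the foot of $\gamma_2$ and $k=2$ to its right. In case (a) the two values agree modulo $2\pi$, because $a=\bar ae^{i(\varphi_2-\varphi_1)}$ near the foot.

3. The poles are the zeros of $a$ in $\overline\Omega_0$, with $\rho=(b/a)e^{2F-2\theta}$. They describe the solitons of velocity $\xi_0$, of any multiplicity. For all but finitely many $\xi_0$ there are none.

4. In case (c) there is a node at $\mu$, with
$$
\chi=\frac\pi2-2\operatorname{Im}\theta(\mu)-\nu\ln|2\theta''(\mu)|+\arg\frac{b(\mu)}{a(\mu)}+\arg\Gamma\Big(\frac12+i\nu\Big)+2\tau,\tag{11}
$$
$$
\nu=\frac1\pi\ln|a(\mu)|,\qquad \tau=\lim_{\lambda\uparrow\mu}\big(\operatorname{Im}F(\lambda)-\nu\ln(\mu-\lambda)\big).
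$$

5. The left factor is fixed, up to sign, by
$$
M(1)K(1)M(-1)K(-1)=I,\qquad K(\lambda)=e^{(\theta-F)\sigma_3}\Psi_k(0,0,\lambda)^{-1},\tag{12}
$$
where $k=1$ for $\lambda<\mu$ and $k=2$ for $\lambda>\mu$.

The proof will show that the limit $\tau$ exists and that (12) can be met.

**Theorem.** *Let $\xi_0$ be non-exceptional. Uniformly for $x/t$ in a neighbourhood of $\xi_0$, as $t\to+\infty$,*
$$
\hat S(x,t)=M(\infty)\sigma_3M(\infty)^{-1}+O(r),\qquad
r=\begin{cases}e^{-ct}&\text{in case (a), for some }c>0,\\ t^{-1/2}&\text{in case (b)},\\ t^{-1+\eta}&\text{in case (c), for every }\eta>0,\\ t^{-1}&\text{in case (d)}.\end{cases}\tag{13}
$$

**5.** We begin the proof by reducing it to a local problem at $\mu$. Put $\Psi_0=(\psi_-/a,\ \psi_+)$ and
$$
X=\Psi_ke^{(F-\theta)\sigma_3}\quad\text{in }\Omega_k,\qquad k=0,1,2.
$$
On crossing $\gamma_1$ or $\gamma_2$ from left to right, $X$ is multiplied on the right by
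$$
\Lambda_1=\begin{pmatrix}1&0\\ (b/a)e^{2F-2\theta}&1\end{pmatrix}\quad\text{or}\quad
\Lambda_2=\begin{pmatrix}1&a\tilde be^{2\theta-2F}\\ 0&1\end{pmatrix},
$$
where $F$ is continued from $\Omega_0$.

By Lemma 2 and (9), for large $t$ each $\Lambda_k$ is bounded near infinity in $\Omega_k$. Hence $X$ is bounded near infinity in all three domains, and
$$
\hat S=X(i\infty)\sigma_3X(i\infty)^{-1}.\tag{14}
$$

By construction, $X$ satisfies the same conditions (5) and the same pole conditions as $M$. So $G=XM^{-1}$ is real and is unitary on the rays. Its singularities at the poles and at the band ends other than $\mu$ are removable. Extend $G$ to the $w$-sphere by
$$
G(\bar w)=\overline{G(w)},\qquad G(1/\bar w)=\big(G(w)^*\big)^{-1}.
$$

We have $G(\pm1)\in SO(2)$, and $XK=T$ at $\pm1$. Thus $M(\pm1)K(\pm1)\in SO(2)$. A left rotation of $M$ multiplies the product in (12) by the square of that rotation, so (12) can be met. Then (4) gives
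$$
G(1)G(-1)=I.\tag{15}
$$

Let $\Delta$ be a small disc of fixed radius centred at $\mu$; in case (a) no disc is needed. Outside $\Delta$, Lemmas 1–3 show that the jumps $M\Lambda_kM^{-1}$ of $G$ are $I+O(e^{-ct(1+|\lambda|)})$. In Sections 6 and 7 we construct a holomorphic unimodular matrix $G_\Delta$ in $\Delta$ such that
$$
G=G_\Delta(I+\mathcal J)\quad\text{on }\partial\Delta,\qquad \|\mathcal J\|_\infty\to0.
$$

Replace $G$ by $G_\Delta$ in $\Delta$, and by its reflection in the mirror disc. The result solves a small-norm Riemann–Hilbert problem, whose contour is compact in the coordinate $(1+w)/(1-w)$. Its Neumann series [13, 15] gives, at fixed points off the contour,
$$
G(1)^{-1}G=I+\mathcal L+O(\|\mathcal J\|_\infty^2+e^{-ct}).
$$
Here $\mathcal L$ is the sum of the Cauchy integrals of $\mathcal J$ over $\partial\Delta$ and of its mirror image. The estimate also holds as $\lambda\to i\infty$, since this approach is nontangential and the jumps decay exponentially there.

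It suffices to prove
$$
\|\mathcal L\|+\|\mathcal J\|_\infty^2=O(r).\tag{16}
$$
Indeed, (15) then gives $G(1)^2=I+O(r)$, so $G(1)=\pm I+O(r)$. Therefore $X(i\infty)=\pm M(\infty)+O(r)$, and (14) yields (13). This already settles case (a).

**6.** Consider cases (b) and (c). The matrices $\Psi_1,\Psi_2$ continue holomorphically to $\Delta$, and $a\tilde a\ne0$ there. Continue $X$ and $M$ through the radius $\lambda<\mu$. The continuation is $X(\lambda)=i\varepsilon_1\overline{X(\bar\lambda)}\sigma_1$ if $|\mu|<1$, and $X(\lambda)=\sigma_2\overline{X(\bar\lambda)}\sigma_2$ if $|\mu|>1$. The identity $G=XM^{-1}$ persists.

Write $\omega=\lambda-\mu$ with $0<\arg\omega<2\pi$, and let $\delta$ be the continuation of $e^F$ from $\Omega_0$. The arcs $\gamma_k$ and their conjugates divide the slit disc into five sectors. By the symmetries of the scattering data, the values of $X\delta^{-\sigma_3}e^{\theta\sigma_3}$ in these sectors are, counterclockwise,
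$$
\Psi_2a^{-\sigma_3},\quad(\Psi_2^{(1)}/a,\ \Psi_1^{(2)}),\quad\Psi_1,\quad(\Psi_1^{(1)},\ \Psi_2^{(2)}/\tilde a),\quad\Psi_2\tilde a^{\sigma_3}.\tag{17}
$$

Let $\nu(\lambda)$ be the holomorphic extension of $\pi^{-1}\ln|a|$ from the real diameter. Put $n=n_0-i\nu(\lambda)$, with $n_0=0$ in case (b) and $n_0=1/2$ in case (c). Then $e^{2\pi in}=a\tilde a$.

On the real diameter, $|\delta|=1$ to the left of $\mu$ and $|\delta|=|a|$ to its right. Hence $d=\delta\omega^{-i\nu(\lambda)}$ has modulus $e^{\pi\nu(\lambda)}$ on both sides. The function $\ln d-\pi\nu$ extends by reflection and grows at most logarithmically. So $d$ is holomorphic and nonzero in $\Delta$, the limit $\tau$ exists, and $d(\mu)=e^{\pi\nu+i\tau}$.

By Lemma 3 there is a local coordinate $z$ with
$$
\theta=\theta(\mu)-z^2/4,\qquad z'(\mu)=e^{-i\pi/4}|2\theta''(\mu)|^{1/2}.
$$
On $\partial\Delta$ it is of order $t^{1/2}$. Set
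$$
\alpha=\frac ba\,\frac{\Gamma(1-n)e^{-i\pi n}}{\sqrt{2\pi}},\qquad \beta=-i\,a\tilde b\,\frac{\Gamma(1+n)}{\sqrt{2\pi}}.
$$
Since $b\tilde b=e^{2\pi in}-1$, we have $\alpha\beta=n$. With the parabolic cylinder functions $D_n$, define
$$
c_1=\binom{D_n(z)}{\alpha D_{n-1}(z)},\qquad c_2=e^{-i\pi n/2}\binom{-i\beta D_{-n-1}(-iz)}{D_{-n}(-iz)},
$$
$$
c_3=e^{i\pi n}\binom{D_n(-z)}{-\alpha D_{n-1}(-z)},\qquad c_4=e^{i\pi n/2}\binom{i\beta D_{-n-1}(iz)}{D_{-n}(iz)}.
$$
The connection formulas [19]
$$
D_n(z)=e^{\pm i\pi n}D_n(-z)+\frac{\sqrt{2\pi}}{\Gamma(-n)}e^{\pm i\pi(n+1)/2}D_{-n-1}(\mp iz)
$$
give $c_1=c_3+(b/a)c_2$ and $c_4=c_2+a\tilde b\,c_1$.

The matrix $W=(c_3,c_2)$ is holomorphic and unimodular. Left multiplication by $W\Psi_1^{-1}$ turns (17) into
$$
(c_1,c_4),\quad(c_1,c_2),\quad(c_3,c_2),\quad(c_3,e^{-2\pi in}c_4),\quad(e^{2\pi in}c_1,e^{-2\pi in}c_4).
$$
In each sector we may apply $D_n(z)=z^ne^{-z^2/4}(1+O(z^{-2}))$, valid for $|\arg z|<3\pi/4$, to every entry. On $\partial\Delta$ this yields
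$$
W\Psi_1^{-1}X=h^{\sigma_3}Z\,\omega^{n_0\sigma_3},\qquad h=(z/\omega)^n\,d\,e^{-\theta(\mu)},\tag{18}
$$
where each entry of $Z$ is $1+O(1/t)$ times the corresponding entry of
$$
\begin{pmatrix}1&\beta h^{-2}/z\\ \alpha h^2/z&1\end{pmatrix}.
$$
The function $h$ is holomorphic and nonzero in $\Delta$, and $|h(\mu)|^2\asymp t^{n_0}$. Throughout $\Delta$ we have $h^{\pm2}=O(t^{\pm n_0+\eta})$. Here and below, $\eta$ denotes exponents that tend to zero with the radius of $\Delta$.

*Case (b).* The matrix $M$ is holomorphic in $\Delta$. Take $G_\Delta=\Psi_1W^{-1}h^{\sigma_3}M^{-1}$. Then
$$
\mathcal J=MZM^{-1}-I=t^{-1/2}\mathcal J_1(\lambda)/\omega+O(t^{-1+\eta}),
$$
where $\mathcal J_1$ is holomorphic, $\mathcal J_1=O(t^\eta)$ and $\mathcal J_1(\mu)=O(1)$. The residue theorem gives $\mathcal L=O(t^{-1/2})$, which proves (16).

*Case (c).* The lower entry of $Z$ no longer decays. Its leading part is $k(\lambda)/\omega$, where $k=\alpha h^2\omega/z$ is holomorphic and $O(t^\eta)$. At $\mu$ we find
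$$
-k(\mu)=i\,\frac{b(\mu)}{a(\mu)}\,\frac{\Gamma(\frac12+i\nu)}{\sqrt{2\pi}}\;e^{\pi\nu/2}\,|2\theta''(\mu)|^{-i\nu}\,e^{2i\tau-2\theta(\mu)}.
$$
By (8), $|b/a|^2=2e^{-\pi\nu}\cosh\pi\nu$, while $|\Gamma(\frac12+i\nu)|^2=\pi/\cosh\pi\nu$. Hence $|k(\mu)|=1$, and $-k(\mu)=e^{i\chi}$ with $\chi$ given by (11).

Put
$$
L=\begin{pmatrix}1&0\\ k/\omega&1\end{pmatrix},\qquad
H=M\omega^{-\sigma_3/2}L^{-1}=\Big(\omega^{-1/2}M\binom1{-k},\ \ \omega^{1/2}M\binom01\Big).
$$
Since $\varepsilon$ changes sign at $\mu$, the matrix $M$ changes sign after a circuit around $\mu$. So $H$ is single-valued. By (6) it is bounded at $\mu$, hence holomorphic in $\Delta$. Also $H^{\pm1}=O(t^\eta)$ on $\partial\Delta$.

Take $G_\Delta=\Psi_1W^{-1}h^{\sigma_3}H^{-1}$. By (18), $I+\mathcal J=HZL^{-1}H^{-1}$. The upper entry $\beta h^{-2}/z$ is now $O(t^{-1+\eta})$, so $ZL^{-1}=I+O(t^{-1+\eta})$. Thus $\mathcal J=O(t^{-1+\eta})$, which proves (16).

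**7.** In case (d), suppose that $\mu$ lies in a band of $E_1$, with sign $\varepsilon$. The other possibility is its mirror image under $x\to-x$, $\lambda\to-\lambda$, which exchanges the two Jost matrices.

By Lemma 3, $\theta=\theta(\mu)-\frac23\zeta^{3/2}$, where $\zeta$ is a real local coordinate with $\zeta'(\mu)>0$ of order $t^{2/3}$. The arcs $\gamma_2,\gamma_1$ leave $\mu$ at the angles $\pi/6$ and $2\pi/3$. On the real diameter of $\Delta$, the vector $\psi_-$ is proportional to a real vector, so $|b|=|a|$. Define
$$
k_2=\Big(\frac{i\pi\varepsilon a}{2b}\Big)^{1/2},\quad k_1=\frac ba\,k_2,\quad
A=\binom{\operatorname{Ai}(\zeta)}{-\varepsilon\operatorname{Ai}'(\zeta)},\quad B=\binom{\operatorname{Bi}(\zeta)}{-\varepsilon\operatorname{Bi}'(\zeta)},
$$
$$
W=\big(k_1(A-iB),\ k_2(A+iB)\big).
$$
Then $\det W=1$, and $W=i\varepsilon\overline W\sigma_1$ on the whole diameter. Hence $W\Psi_1^{-1}$ is real, and $P=W\Psi_1^{-1}X$ satisfies the same conditions (5) as $M$.

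Continue $\delta=e^F$ from $\Omega_0$ to the upper half-disc. In $\Omega_0$ the columns of $P\delta^{-\sigma_3}e^{\theta\sigma_3}$ are $2k_1A$ and $k_2(A+iB)$. In $\Omega_1$ and $\Omega_2$ the dominant column changes by a bounded multiple of the recessive one. The Airy asymptotics therefore gives $P=P_0(I+O(1/t))$ on the upper half of $\partial\Delta$, where
$$
P_0=\frac{\zeta^{-\sigma_3/4}}{\sqrt\pi}\begin{pmatrix}k_1&ik_2\\ \varepsilon k_1&-i\varepsilon k_2\end{pmatrix}\big(\delta e^{-\theta(\mu)}\big)^{\sigma_3}.
$$

To the left of $\mu$, $P_0$ satisfies the band condition, because $|\delta|=1$ and $k_1=i\varepsilon\bar k_2$. To the right of $\mu$, the first columns of $P$ and $P_0$ are real vectors times the same scalar, and $ik_1k_2$ is real. So $P_0$ satisfies the gap condition as well.

Thus $H=MP_0^{-1}$ is real and $O(|\lambda-\mu|^{-1/2})$, hence holomorphic in $\Delta$. With $G_\Delta=\Psi_1W^{-1}H^{-1}$ we obtain $I+\mathcal J=MP_0^{-1}PM^{-1}=I+O(1/t)$ on the upper half of $\partial\Delta$, and on the lower half by reflection. This proves (16) and the theorem. ∎

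**8.** If $E_1=E_2$ and $\varepsilon_1=\varepsilon_2$, only cases (a) and (b) occur. The conclusion of [3] then holds, away from the exceptional and soliton velocities, on each of the $2^g$ tori. The shift of the divisor, including the contribution of the solitons, is given by (10). When the signs differ, that conclusion fails.

**Corollary.** *Let $\xi$ be non-exceptional and of type (c). There is no sequence $t_j\to\infty$ along which $\mathbf S(\xi t_j+y,t_j)$ converges, locally uniformly in $y$, to the profile of a finite-gap wave of Section 2, of any spectrum or genus.*

*Proof.* Suppose there is such a limit, and let $M'$ be its model matrix at $y=0$. By Lemma 1, a subsequence of the matrices $M$ at $(\xi t_j,t_j)$ converges to a unimodular matrix $M_*$. By reflection, the convergence extends to the band on both sides of $\mu$, so $M_*$ satisfies (7).

Take a large $\lambda$ on the imaginary axis. For velocities near $\xi$ the spectrum $E(\mu)$ is constant, and $X^{\pm1}$ and $F$ are bounded at $\lambda$. Therefore
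$$
|\psi_+(\xi t+y,t)|\le Ce^{-y\operatorname{Re}p}\,|\psi_+(\xi t,t)|,\qquad 0\le y\le ct.
$$
After normalization, $\psi_+$ converges along a subsequence to a decaying solution of the limiting $x$-equation. Its initial vector must be proportional to the second column of $M'$. Since $G=\pm I+o(1)$ at $\lambda$, the second columns of $M_*$ and $M'$ are proportional there. By analyticity they are proportional everywhere.

By (7), the ratio of the components of this column has nonzero imaginary part of opposite signs on the two sides of $\mu$. For $M'$, bands of opposite sign are separated by an open gap on which the ratio is real. This is a contradiction. ∎

Thus two waves with the same spectrum merge into one slowly modulated finite-gap wave exactly when they lie on the same real torus. Each band on which their signs disagree produces a zone whose width grows linearly in time. Inside that zone the spectral curve has an extra double point $\mu(x/t)$, with the phase (11).

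The simplest example is any wave of genus $g\ge1$ meeting its own copy turned by $\pi$ about the first axis. This rotation acts by $M\mapsto\sigma_3M\sigma_3$ and reverses every sign, so $g$ such zones appear. The transition layers at the finitely many exceptional velocities are not treated here.
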